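\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*, itemsep=.5ex}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\half}{\tfrac12}
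\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Axial Frobenius algebras]{Axial Frobenius algebras for groups generated by involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{axial algebras, Frobenius algebras, Miyamoto groups, Chevalley groups, E8}

\begin{document}

\begin{abstract}
We show that every linear algebraic group with trivial center that is generated by involutions is the automorphism group of a simple primitive axial Frobenius algebra, in which these involutions are the Miyamoto involutions. One graded fusion law with four eigenvalues serves for all such groups, over any field of characteristic different from $2$ with more than three elements. This covers all adjoint Chevalley groups and all non-abelian finite simple groups. For the complex group of type $E_8$, we prove that four eigenvalues are necessary, and that the least dimension of an axial algebra with this Miyamoto group is exactly $27000$.
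\end{abstract}

\maketitle

\section*{Introduction}

Axial algebras were introduced by Jonathan I. Hall, Felix Rehren and Sergey Shpectorov~\cite{HRS15}, with the Griess algebra as the guiding example. They are generated by idempotents whose eigenspaces multiply according to a \emph{fusion law}. If this law is $\Z/2\Z$-graded, then each idempotent determines an involution, and these involutions generate the \emph{Miyamoto group} of the algebra. It is a basic problem to decide which groups arise in this way.

Tom De Medts and Michiel Van Couwenberghe~\cite{DMVC21} came close to realizing the complex group of type $E_8$. They constructed a one-parameter family of unital $3876$-dimensional algebras, extending the algebra of Skip Garibaldi and Robert M. Guralnick~\cite{GG15}, together with idempotents and graded decompositions into six parts whose involutions generate $E_8(\C)$. However, an even part and an odd part share the eigenvalue $\half$, so the grading cannot be read off from the eigenvalues. Their result is therefore one about axial \emph{decomposition} algebras.

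Maurice Chayet and Garibaldi~\cite{CG21} independently found similar algebras for all simple types, in characteristic zero or at least $h+2$, where $h$ is the Coxeter number. For the exceptional types, their automorphism groups are determined in~\cite{CG21,Des22,Des23,Des24}. De Medts and Louis Olyslager~\cite{DMO25} related them to vertex algebras, and Jari Desmet and Olyslager~\cite{DO26} obtained a fusion law with five eigenvalues for the idempotents that come from Ising vectors; in its general form, this law has no non-trivial $\Z/2\Z$-grading. In another direction, Nikolai L. Gordeev and Vladimir L. Popov~\cite{GP03} realized every linear algebraic group over a sufficiently large field as the automorphism group of a simple algebra (see also~\cite{Mil20}), and Hans Cuypers~\cite{Cuy26} realized every finite group as the automorphism group of a finite-dimensional simple axial algebra, again without a grading. In their recent list of problems, Ilya Gorshkov and Shpectorov ask whether all algebraic groups act on good axial algebras, and they ask for graded axial algebras whose Miyamoto group is a pariah sporadic group~\cite[\S 6.6 and Problem~6.15]{GS26}.

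The aim of this paper is twofold. We extend the realization theorem of~\cite{DMVC21} from $E_8(\C)$ to all groups with trivial center that are generated by involutions, now with primitive axes and with a grading by eigenvalues. We also determine the exact cost of such a grading for $E_8$.

\subsection*{Organization of the paper.}

Section~\ref{sec:axial} contains the definitions and a necessary condition for being a Miyamoto group. Section~\ref{sec:prim} explains how to turn an idempotent with a Peirce decomposition into a primitive axis. In Section~\ref{sec:module} we encode a given group in a module with a product, and in Section~\ref{sec:M} we build a Frobenius algebra around this module. We compute its automorphisms and prove that the axes generate in Section~\ref{sec:main}, and we adjoin a unit in Section~\ref{sec:unit}. A lemma on class functions is deferred to Appendix~\ref{app}. The outcome is the following; see Theorems~\ref{thm:main} and~\ref{thm:unit}.

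\begin{theoremA}
Let $k$ be a field of characteristic different from $2$ and let $a\in k\setminus\{0,\half,1\}$. Let $G\neq 1$ be a linear algebraic group over $k$ with trivial center. Let $D\subseteq G(k)$ be a set of involutions such that $\Gamma\coloneqq\langle D\rangle$ normalizes $D$ and is Zariski dense in $G$. Then there is a finite-dimensional simple commutative Frobenius algebra $A$ over $k$, generated by idempotents $e_d$ for $d\in D$, with the following properties.
\begin{enumerate}
\item The group $G$ acts on $A$, and $\Aut(A\otimes K)=G(K)$ for every field extension $K/k$.
\item Multiplication by $e_d$ is diagonalizable with eigenvalues in $\{1,a,1-a,\half\}$, and its $1$-eigenspace is $ke_d$.
\item The involution $d$ acts as $-1$ on the $\half$-eigenspace of $e_d$ and as $1$ on the other eigenspaces.
\end{enumerate}
Thus $A$ is a primitive axial algebra with Miyamoto group $\Gamma$. If $|k|>5$, then $A$ can be made unital at the price of the additional eigenvalue $0$.
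\end{theoremA}

The group $G$ may be finite, and it need not be reductive. In particular, Theorem~A applies to the pariahs. For connected groups, the hypothesis on the center is necessary (Proposition~\ref{prop:center}), so we obtain a characterization of the connected groups that occur.

In Section~\ref{sec:E8} we return to $E_8$; see Theorems~\ref{thm:27000} and~\ref{thm:lower}.

\begin{theoremB}
Let $G=E_8(\C)$.
\begin{enumerate}
\item The irreducible $27000$-dimensional $G$-module carries a one-parameter family of simple primitive axial Frobenius algebras for which $G$ is both the Miyamoto group and the automorphism group. In one of them, the axes have the eigenvalues $1$, $16$, $-15$, $\frac{19}{7}$ and $\half$, of which only $\half$ is odd.
\item Suppose that $G$ acts rationally and faithfully by automorphisms on a commutative algebra $A$, and that some non-trivial element of $G$ is the Miyamoto involution of an axis $e$. Then $\dim A\geq 27000$. If $e$ is primitive, then it has at least four eigenvalues.
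\end{enumerate}
\end{theoremB}

So the number of eigenvalues in Theorem~A is optimal, and no other choice of idempotents gives the $3876$-dimensional algebras the Miyamoto group $E_8(\C)$ as axial algebras. The two bounds in Theorem~B(ii) are attained by different algebras. Those of Theorem~A are very large, and their fusion law is weaker than a law of Monster type. We do not decide which disconnected groups with non-trivial center are Miyamoto groups.

\section{Axial algebras}\label{sec:axial}

Throughout, $k$ is a field of characteristic different from $2$. Algebras and modules are finite-dimensional, and algebras need not be associative or unital. Linear algebraic groups are smooth but not necessarily connected, and their modules are rational. By the center of such a group we mean its scheme-theoretic center; in characteristic zero and for finite groups, this is the usual center.

\begin{definition}
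Let $A$ be a commutative algebra. For $x\in A$, we write $\ad_x$ for multiplication by $x$ and $A_\lambda(x)$ for the $\lambda$-eigenspace of $\ad_x$.
\begin{enumerate}
\item We call $A$ a \emph{Frobenius algebra} if it is equipped with a non-degenerate symmetric bilinear form such that $(xy,z)=(x,yz)$. Given the form, such a product amounts to a symmetric trilinear form $(xy,z)$.
\item A \emph{fusion law} is a finite set $\mF\subseteq k$ with a map $\star\colon\mF\times\mF\to 2^{\mF}$. A non-zero idempotent $e$ is an \emph{axis} for $\mF$ if $A=\bigoplus_{\lambda\in\mF}A_\lambda(e)$ and $A_\lambda(e)A_\mu(e)\subseteq\bigoplus_{\nu\in\lambda\star\mu}A_\nu(e)$. It is \emph{primitive} if $A_1(e)=ke$. A \emph{(primitive) axial algebra} is an algebra with a generating set of (primitive) axes for one fusion law.
\item The law is \emph{graded} if it is partitioned into an \emph{even} part $\mF^+$ and an \emph{odd} part $\mF^-$ with $\mF^\epsilon\star\mF^\delta\subseteq\mF^{\epsilon\delta}$. The \emph{Miyamoto involution} $\tau_e$ is then the automorphism that acts as $\pm1$ on $A_\lambda(e)$ for $\lambda\in\mF^\pm$. The \emph{Miyamoto group} is generated by the $\tau_e$, where $e$ runs over the generating axes.
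\end{enumerate}
\end{definition}

All fusion laws that we produce have the following shape.

\begin{definition}
Let $\mF^+$ and $\mF^-$ be disjoint finite subsets of $k$ with $1\in\mF^+$. The graded law $\mF(\mF^+\mid\mF^-)$ on their union is given by $1\star\lambda=\lambda\star1=\{\lambda\}$ and, for $\lambda\in\mF^\epsilon$ and $\mu\in\mF^\delta$ different from $1$, by
\[
\lambda\star\mu=\begin{cases}\mF^+&\text{if $\lambda=\mu$},\\ \mF^{\epsilon\delta}\setminus\{1\}&\text{if $\lambda\neq\mu$}.\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:law}
Let $e$ be a non-zero idempotent in a Frobenius algebra $A$ such that $\ad_e$ is diagonalizable with eigenvalues in $\mF^+\cup\mF^-$ and $A_1(e)=ke$. Suppose that an automorphism $d$ acts as $\pm1$ on $A_\lambda(e)$ for $\lambda\in\mF^\pm$. Then $e$ is a primitive axis for $\mF(\mF^+\mid\mF^-)$, and $\tau_e=d$.
\end{lemma}
\begin{proof}
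Products of eigenvectors have the required parity because $d$ is an automorphism. The eigenspaces are mutually orthogonal, so $(e,e)\neq0$. If $x\in A_\lambda(e)$ and $y\in A_\mu(e)$ with $\lambda\neq\mu$, then $(xy,e)=\mu(x,y)=0$, so $xy$ has no component in $ke$.
\end{proof}

The link between derivations and the eigenvalue $\half$ in the next lemma is well known; see for instance~\cite{GMSS25}.

\begin{lemma}\label{lem:tangent}
Let $k$ be algebraically closed, let $e\in A$ be an axis for a graded law $\mF$, and let $G\leq\Aut(A)$ be a linear algebraic group containing $\tau=\tau_e$. Let $\fk$ and $\fp$ be the eigenspaces of $\tau$ on $\Lie(G)$ for $1$ and $-1$, respectively.
\begin{enumerate}
\item The map $X\mapsto Xe$ embeds $\fp$ into $A_{1/2}(e)$. If $\fp\neq0$, then $\half\in\mF^-$.
\item If $\half\in\mF^-$, then $C_G(\tau)^\circ$ fixes $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
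Since $\tau e=\pm e$ is an idempotent, we have $\tau e=e$.
\begin{enumerate}
\item A derivation $X$ satisfies $2e(Xe)=Xe$ and $[X,\ad_e]=\ad_{Xe}$. If $Xe=0$, then $X$ commutes with $\tau$, which is a polynomial in $\ad_e$. This proves injectivity on $\fp$. Moreover, $\tau(Xe)=-Xe$ for $X\in\fp$.
\item The orbit of $e$ under $C_G(\tau)^\circ$ is a connected variety of idempotents fixed by $\tau$. Its tangent vectors at $e$ lie in $A_{1/2}(e)$ and are fixed by $\tau$, so they are zero.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:center}
Let $G$ be the Zariski closure of the Miyamoto group of an axial algebra. If $G$ is connected, then its center is trivial.
\end{proposition}
\begin{proof}
We may assume that $k$ is algebraically closed. The elements $\tau_e$ are semisimple. If they all act trivially on $\Lie(G)$, then they are central. In that case $g^2=1$ for all $g\in G$, and $G=1$. Otherwise $\half$ is odd by Lemma~\ref{lem:tangent}(i). For a generating axis $e$, choose a maximal torus containing $\tau_e$. Its centralizer is smooth and connected, and it contains the center of $G$. By Lemma~\ref{lem:tangent}(ii), the center fixes $e$. Hence it acts trivially on the algebra.
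\end{proof}

\section{Making an idempotent primitive}\label{sec:prim}

From now on, we fix $a\in k\setminus\{0,\half,1\}$ and put $\nu\coloneqq 4a/(1-2a)$. The construction of this section imitates the algebras of trace-free Hermitian matrices studied in~\cite{Fox20}, in which the Peirce eigenvalues $0$ and $1$ are moved symmetrically about $\half$.

\begin{definition}
\begin{enumerate}
\item Let $d$ be an involution acting on a vector space. An operator on this space is \emph{adapted} to $d$ if it is diagonalizable with eigenvalues in $\{0,\half,1\}$, and $d$ acts as $-1$ on its $\half$-eigenspace and as $1$ on its other eigenspaces.
\item Let $(M,\cdot)$ be a Frobenius algebra. We define a Frobenius algebra $M^\sharp\coloneqq ku\perp M$ by $(u,u)=1$ and
\[
uu=u,\qquad ux=\half x,\qquad xy=x\cdot y+\half(x,y)u\qquad(x,y\in M).
\]
Isometric automorphisms of $M$ extend to $M^\sharp$ by fixing $u$.
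\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item The algebra $M^\sharp$ is simple.
\item Let $p\in M$ satisfy $p\cdot p=p$ and $(p,p)=\nu$. Suppose that $\ad_p$, on $M$, is adapted to an isometric automorphism $d$. Then
\[ e\coloneqq 2au+(1-2a)p \]
is a primitive axis of $M^\sharp$ for $\mF(1,a,1-a\mid\half)$, with $\tau_e=d$ and $(e,e)=4a(1-a)$.
\item Suppose that whenever $x\in M$ and $\lambda\in k$ are such that $\ad_x-\lambda$ has rank at most one on $M$, we have $\lambda=0$, and either $x=0$ or $x\cdot x\neq0$. Then every automorphism of $M^\sharp$ comes from an isometric automorphism of $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item The eigenspaces of $\ad_u$ are $ku$ and $M$, so an ideal is the sum of its intersections with them. If it contains $0\neq x\in M$, then it contains $xy$ for some $y\in M$ with $(x,y)\neq0$, and hence $u$. So a non-zero ideal contains $u$, and $\ad_u$ is invertible.
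\item We have $ee=\bigl(4a^2+\half(1-2a)^2\nu\bigr)u+(1-2a)p=e$, and the value of $(e,e)$ is computed likewise. Since $\nu\neq0$, the algebra $M^\sharp$ is the direct sum of $\langle u,p\rangle$ and the $\ad_p$-stable subspace $M\cap p^\perp$. For $x$ in the latter, $ex=ax+(1-2a)p\cdot x$, so the eigenvalues $0,\half,1$ become $a,\half,1-a$. The plane $\langle u,p\rangle=\langle u,e\rangle$ is fixed pointwise by $d$, and $eu=au+\half e$, so $\ad_e$ has the eigenvalues $1$ and $a$ on it. As $1,a,1-a,\half$ are distinct, Lemma~\ref{lem:law} applies.
\item Let $u'=\mu u+x$, with $x\in M$, be the image of $u$ under an automorphism. Then $\ad_{u'}-\half$ has rank one. Restricting this operator to $M$ and projecting onto $M$ gives $y\mapsto x\cdot y+\half(\mu-1)y$. Hence $\mu=1$. The $M$-component of the equation $u'u'=u'$ now reads $x\cdot x=0$, so $x=0$. The automorphism thus fixes $u$. It therefore preserves $M$ and both components of the product on $M\times M$.\qedhere
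\end{enumerate}
\end{proof}

\section{A module that remembers the group}\label{sec:module}

Until the end of Section~\ref{sec:unit}, let $G$, $D$ and $\Gamma$ be as in Theorem~A. By density, $\Gamma$-stable subspaces of $G$-modules are $G$-stable, and $\Gamma$-equivariant maps are $G$-equivariant. As in~\cite{GP03}, we will encode $G$ by means of a truncated tensor algebra.

\begin{definition}
Choose an embedding $G\leq\GL(V_0)$ and let $V$ be the span of $\Gamma$ in $\End(V_0)$. The group $G$ acts on $V$ by conjugation. The kernel of this action is the center of $G$, so we may regard $G$ as a closed subgroup of $\GL(V)$. Put $r\coloneqq\dim V$.
\end{definition}

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item The $G$-module $V^*$ is a quotient of $V^{\otimes(2r-1)}$. Every regular function on $G$ is a polynomial in the matrix entries on $V$.
\item There are finitely many tensors $t_j\in V^{\otimes m_j}$ whose common stabilizer in $\GL(V\otimes K)$ is $G(K)$, for every field extension $K/k$.
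\item There are a conjugation-invariant regular function $f$ on $G$ and elements $d_1,d_2\in D$ with $f(1)=0$ and $f(d_1d_2)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The square of any character of $G$ is trivial on $D$, and hence on $G$.
\begin{enumerate}
\item We have $\det^{-1}=\det$ on $G$. This gives the second claim, and also $V^*\cong\Lambda^{r-1}V\otimes\Lambda^rV$.
\item This is a variant of Chevalley's classical argument. Choose $n$ such that $G$ is defined in $\GL(V)$ by polynomials on $\End(V)$ of degree at most $n$. Under right translation by $\GL(V)$, the space of all polynomials of degree at most $n$ is a quotient of $P\coloneqq\bigoplus_{i\leq n}(V^{\oplus r})^{\otimes i}$. Let $Y\subseteq P$ be the preimage of the polynomials that vanish on $G$. Then $G$ is the stabilizer of $Y$: if $g$ stabilizes $Y$, then $\varphi(g)=(g\varphi)(1)=0$ for each of these polynomials $\varphi$. Put $m\coloneqq\dim Y$ and let $v$ span the line $\Lambda^mY\subseteq\Lambda^mP\subseteq P^{\otimes m}$, where the last embedding is antisymmetrization. Then $G$ is the stabilizer of this line and acts on it by a character. So $G$ is the stabilizer of $v\otimes v$, which lies in a direct sum of tensor powers of $V$.
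\item See Proposition~\ref{prop:class}.\qedhere
\end{enumerate}
\end{proof}

\begin{definition}\label{def:R}
\begin{enumerate}
\item Let $U\coloneqq V\oplus V^*$, with its hyperbolic symmetric form. Let $T\coloneqq\bigoplus_{i=0}^NU^{\otimes i}$ be the truncated tensor algebra, with unit $1_T$ and with the orthogonal sum of the induced forms. We take $N\geq2r-1$ and $N\geq m_j$ for all $j$. By Lemma~\ref{lem:group}(i), we can also take $N$ so large that $f(g)$ and $g\in\End(V_0)$ are linear functions of $g|_T\in\End(T)$. In particular, $f$ extends linearly to the span of $\Gamma$ in $\End(T)$.
\item Let $R$ be the associative subalgebra of $\End(T)\times\End(T)$ generated by the elements $(d,-d)$ for $d\in D$. It has a unit $1_R$, it is spanned by elements $(\gamma,\pm\gamma)$ with $\gamma\in\Gamma$, and $G$ acts on it by conjugation. For $d\in D$, we define the idempotent
\[ p_d\coloneqq\half\bigl(1_R-(d,-d)\bigr)\in R. \]
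\item We define $G$-invariant linear forms $\sgn,\chi\in R^*$. The value $\sgn(x_1,x_2)$ is the scalar by which $x_2$ acts on $1_T$, and $\chi(x_1,x_2)\coloneqq f(x_1)+f(x_2)$.
\end{enumerate}
\end{definition}

The form $\sgn$ is an algebra homomorphism, and
\begin{equation}\label{eq:chi}
\sgn(p_d)=1,\qquad\chi(1_R)=\chi(p_d)=0,\qquad\chi(d_1d_2,d_1d_2)\neq0.
\end{equation}
By the choice of $N$, there is an equivariant linear surjection $R\to V$ with $(\gamma,\pm\gamma)\mapsto\gamma$. Interchanging the two coordinates is an equivariant automorphism of $R$, since it negates the generators.

\begin{definition}\label{def:E}
\begin{enumerate}
\item Let $B\coloneqq R\oplus R^*$. For $x,y\in R$ and $\varphi,\psi\in R^*$, put $x\circ y\coloneqq\half(xy+yx)$ and $\varphi\circ\psi\coloneqq0$, and let $x\circ\varphi=\varphi\circ x\in R^*$ be the map $y\mapsto\varphi(x\circ y)$. With the form
\[ (x+\varphi,y+\psi)\coloneqq\varphi(y)+\psi(x)+\nu\sgn(x)\sgn(y), \]
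this is a Frobenius algebra with unit $1_R$, and $(p_d,p_d)=\nu$. For $b\in B$, we write $\chi(b)\coloneqq(\chi,b)$; this extends $\chi$ by zero on $R^*$.
\item Let $E\coloneqq B\perp T$. For $b=(x_1,x_2)+\varphi\in B$, let $\rho(b)$ be the self-adjoint operator on $E$ that acts as $b'\mapsto b\circ b'$ on $B$ and as $\frac14(x_1+x_1^\dagger)$ on $T$. Here $\dagger$ denotes the adjoint.
\item For $t,t'\in T$, let $\omega(t,t')\in R^*$ be the map $(x_1,x_2)\mapsto(x_1t,t')$. We define a non-commutative product $*$ on $E=R\oplus R^*\oplus T$ by
\[ x*y\coloneqq xy\quad(x,y\in R),\qquad t*t'\coloneqq t\otimes t'+\omega(t,t')\quad(t,t'\in T), \]
all other products of the three summands being zero.
\end{enumerate}
All these structures are $G$-equivariant.
\end{definition}

\begin{lemma}\label{lem:rho}
The operator $\rho(p_d)$ is adapted to $d$. If $\rho(b)$ is a scalar, then $b=0$.
\end{lemma}
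\begin{proof}
On $R$, the element $d$ acts as conjugation by $1_R-2p_d$, so there the first claim is the Peirce decomposition. On $R^*$, both operators are the transposes of those on $R$. On $T$, we have $d^\dagger=d$, and therefore $\rho(p_d)=\frac14(1-d)$. If $\rho(b)=\lambda$, then $b=\rho(b)1_R=\lambda1_R$. This element acts on $T$ as $\lambda/2$, so $\lambda=0$.
\end{proof}

We call a subspace $X\subseteq E$ \emph{closed} if $X*X\subseteq X$ and $X$ is stable under $\End_G(E)$.

\begin{proposition}\label{prop:E}
\begin{enumerate}
\item The only closed subspace that contains $1_R$ and all $p_d$ is $E$.
\item Every isometric automorphism of $(E,*)$ that commutes with $\End_G(E)$ is given by an element of $G(k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The modules $R$, $R^*$, $V^{\otimes i}$ and $U^{\otimes i}$ are direct summands of $E$, so every equivariant map from one of them to $E$ extends to an element of $\End_G(E)$.

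We claim that a closed subspace $X$ containing $1_T$ and $V$ contains $T$ and $R^*$. Indeed, by projecting onto $T$, we see that $X\cap T$ is closed under the truncated tensor product. So it contains $V^{\otimes(2r-1)}$, hence $V^*$ by Lemma~\ref{lem:group}(i), and hence $T$. Then $X$ contains the forms $\omega(t,t')$ and their images under the interchange of the two coordinates. No non-zero element of $R$ is annihilated by all these forms, so they span $R^*$.
\begin{enumerate}
\item Such a subspace contains $R$. It contains $V$ and $k1_T$, which are equivariant quotients of $R$ (use $\sgn$ for the latter). Now apply the claim.
\item Such an automorphism $h$ preserves each of the summands above, and it induces an automorphism of the truncated tensor algebra. So it fixes $1_T$. It then fixes each $t_j$, because $t_j$ is the image of $1_T$ under an element of $\End_G(E)$. By Lemma~\ref{lem:group}(ii), we have $h|_V\in G(k)$, and we may assume that $h|_V=\id$. The fixed space of $h$ is closed, so it contains $T$ and $R^*$. An isometry that preserves $R$ and fixes $R^*$ pointwise also fixes $R$ pointwise.\qedhere
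\end{enumerate}
\end{proof}

\section{Building the Frobenius algebra}\label{sec:M}

Our algebra has three parts. The part $B$ holds the idempotents $p_d$. The part $C$ consists of three copies of $E$ and stores the product $*$ in a commutative way. The part $Z$ is a trivial module, whose multiplication operators generate $\End_G(C)$.

\begin{definition}\label{def:M}
\begin{enumerate}
\item Let $C\coloneqq E\perp E\perp E$, with elements $c=(c_1,c_2,c_3)$, and let $\rho(b)$ act diagonally on $C$. We view endomorphisms of $C$ as $3\times3$ block matrices, with matrix units $\varepsilon_{ij}$. Put $w\coloneqq(\sgn,0,0)\in C$.
\item Let $\mO$ be the space of self-adjoint elements of $\End_G(C)$ whose three diagonal blocks are zero. Choose a basis $\sigma_1,\dots,\sigma_q$ of $\mO$ such that $\sigma_{q-1}$ and $\sigma_q$ have non-zero blocks only in the positions $(2,3)$ and $(3,2)$. This is possible because $\dim\End_G(E)\geq2$.
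\item Let $Z$ be a trivial $G$-module with orthonormal basis $z_0,\dots,z_q$. Define a linear map $\sigma\colon Z\to\mO$ by $\sigma(z_0)=0$ and $\sigma(z_i)=\sigma_i$ for $i\geq1$. Put $n_i\coloneqq z_{i-1}+z_i$ for $1\leq i\leq q$.
\item Let $M\coloneqq B\perp Z\perp C$ and $s\coloneqq z_q+w\in M$. We write elements of $M$ as $x=b+z+c$, $x'=b'+z'+c'$, and so on. The product on $M$ is defined by the $G$-invariant symmetric trilinear form
\begin{align*}
(x\cdot x',x'')\coloneqq{}&(b\circ b',b'')+\sum_{i=1}^q(z,n_i)(z',n_i)(z'',n_i)+\sum_{\mathrm{sym}}(c_1*c_2',c_3'')\\
&+\sum_{\mathrm{cyc}}\Bigl(\bigl(\rho(b)c'+\sigma(z)c',c''\bigr)+\chi(b)\chi(b')(s,x'')\Bigr).
\end{align*}
Here ``sym'' and ``cyc'' refer to the six permutations and the three cyclic permutations of $x,x',x''$.
\end{enumerate}
\end{definition}

For $b,b'\in B$, $z,z'\in Z$ and $c\in C$, this gives
\begin{equation}\label{eq:prod}
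\begin{aligned}
b\cdot b'&=b\circ b'+\chi(b)\chi(b')s, & z\cdot z'&=\textstyle\sum_i(z,n_i)(z',n_i)n_i,\\
b\cdot z&=\chi(b)(s,z)\chi, & z\cdot c&=\sigma(z)c,\\
b\cdot c&=\rho(b)c+\chi(b)(s,c)\chi,
\end{aligned}
\end{equation}
where the vector $\chi$ lies in the summand $B$ of $M$. Moreover, for $v,v'\in E$,
\begin{equation}\label{eq:star}
\text{the $C$-component of $(v,0,0)\cdot(0,v',0)$ is $(0,0,v*v')$.}
\end{equation}

The terms involving $\chi$ are invisible to the idempotents $p_d$. They are there to make these idempotents generate the algebra.

\begin{lemma}\label{lem:adapted}
The element $p_d$ of the summand $B$ is an idempotent of $M$ with $(p_d,p_d)=\nu$, and $\ad_{p_d}$ is adapted to $d$.
\end{lemma}
\begin{proof}
By~\eqref{eq:chi} and~\eqref{eq:prod}, the operator $\ad_{p_d}$ acts as $b\mapsto p_d\circ b$ on $B$, as zero on $Z$, and as $\rho(p_d)$ on $C$. Apply Lemma~\ref{lem:rho}.
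\end{proof}

\begin{lemma}\label{lem:ops}
The products of at least two elements of $\mO$ span $\End_G(C)$. Consequently, for each $h\in\End_G(C)$, the endomorphism $0\oplus h$ of $B\oplus C$ is a linear combination of products of the operators $\ad_z|_{B\oplus C}$ with $z\in Z$.
\end{lemma}
\begin{proof}
For distinct $i,j,l$, we have $(\varepsilon_{ij}+\varepsilon_{ji})(\varepsilon_{jl}+\varepsilon_{lj})=\varepsilon_{il}$, and multiplying these we obtain all matrix units. For $g\in\End_G(E)$, we have $\varepsilon_{i1}(g\varepsilon_{12}+g^\dagger\varepsilon_{21})\varepsilon_{2j}=g\varepsilon_{ij}$. This proves the first claim. Since $Z\cdot B\subseteq k\chi$ and $\chi(\chi)=0$, a product of at least two operators $\ad_z$ vanishes on $B$.
\end{proof}

We will recognize $z_0$ by the rank of its multiplication operator. Ranks are used for a similar purpose in~\cite{Cuy26}.

\begin{proposition}\label{prop:rank}
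Let $x\in M$ and $\lambda\in k$. Then $\ad_x-\lambda$ has rank at most one if and only if $\lambda=0$ and $x\in kz_0$.
\end{proposition}
\begin{proof}
By~\eqref{eq:prod}, the operator $\ad_{z_0}$ is $y\mapsto(y,n_1)n_1$, which has rank one. Conversely, let $x=b+z+c$ and suppose that the symmetric bilinear form $\beta(x',x'')\coloneqq(x\cdot x'-\lambda x',x'')$ has rank at most one.

For $z'\in Z$ and $c'\in C$, we have $\beta(z',c')=(\sigma(z')c,c')$. If $c_i\neq0$ and $\{i,j,l\}=\{1,2,3\}$, then $(\varepsilon_{ij}+\varepsilon_{ji})c$ and $(\varepsilon_{il}+\varepsilon_{li})c$ are linearly independent, so $\beta$ would have rank at least two. Hence $c=0$ and $\beta(Z,C)=0$.

Now $\beta$ is a multiple of $\ell\otimes\ell$ for some linear form $\ell$. So whenever two subspaces are orthogonal for $\beta$, one of them lies in its radical. If $C$ lies in the radical, then $\rho(b)+\sigma(z)=\lambda$ on $C$. The diagonal blocks give $b=0$ and $\lambda=0$ by Lemma~\ref{lem:rho}, and then $z\in\ker\sigma=kz_0$, as required.

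Suppose that $C$ does not lie in the radical. Then $Z$ does, so
\[ \sum_{i=1}^q(z,n_i)(z',n_i)(z'',n_i)=\lambda(z',z'')\qquad\text{for all $z',z''\in Z$}. \]
The left hand side has rank at most $q<\dim Z$, so $\lambda=0$. As the $n_i$ are linearly independent, $(z,n_i)=0$ for all $i$. Next, $0=\beta(b',z_q)=\chi(b)\chi(b')$ for all $b'\in B$, so $\chi(b)=0$. It follows that $\beta(b',c')=\chi(b)\chi(b')(s,c')=0$ for all $c'\in C$, and therefore $B$ lies in the radical as well. This means that
\[ (b\circ b',b'')+\chi(b')\chi(b'')(z,z_q)=0\qquad\text{for all $b',b''\in B$}. \]
Taking $b'=1_R$ gives $b=0$, and then $(z,z_q)=0$ because $\chi\neq0$. Since $z_q$ and the $n_i$ span $Z$, we get $z=0$. Thus $\beta=0$, contrary to our assumption on $C$.
\end{proof}

\section{Automorphisms and generators}\label{sec:main}

\begin{definition}\label{def:A}
Let $A\coloneqq M^\sharp$, and put $e_d\coloneqq2au+(1-2a)p_d$ for $d\in D$.
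\end{definition}

The group $G$ acts faithfully on $A$ by isometric automorphisms, and $\gamma e_d=e_{\gamma d\gamma^{-1}}$ for $\gamma\in\Gamma$.

\begin{proposition}\label{prop:aut}
We have $\Aut(A\otimes K)=G(K)$ for every field extension $K/k$.
\end{proposition}
\begin{proof}
Our hypotheses and all our choices remain valid after extending scalars, so we may assume that $K=k$. Since $z_0\cdot z_0=n_1\neq0$, Propositions~\ref{prop:rank} and~\ref{prop:sharp}(iii) reduce us to an isometric automorphism $g$ of $M$.

By Proposition~\ref{prop:rank}, we have $gz_0=\mu z_0$ for some $\mu\in k$. From $(z_0,z_0)=(z_0\cdot z_0,z_0)=1$ we get $\mu^2=\mu^3=1$, so $\mu=1$. The relations $z_0\cdot z_0=z_0+z_1$ and $z_i\cdot z_i=z_{i-1}+2z_i+z_{i+1}$ for $0<i<q$ show that $g$ fixes $Z$ pointwise.

So $g$ preserves $Z^\perp=B\oplus C$ and commutes with each $\ad_z$. By Lemma~\ref{lem:ops}, it preserves $B$ and $C$ and commutes with $\End_G(C)$. Hence it acts diagonally on $C$, through an isometry $h$ of $E$ that commutes with $\End_G(E)$. By~\eqref{eq:star}, the map $h$ preserves $*$, so it is given by an element of $G(k)$ by Proposition~\ref{prop:E}(ii). We may thus assume that $g$ is trivial on $C$. Since $(b\cdot c,c')=(\rho(b)c,c')$, we then have $\rho(gb)=\rho(b)$ for all $b\in B$. By Lemma~\ref{lem:rho}, $\rho$ is injective, so $g=\id$.
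\end{proof}

\begin{proposition}\label{prop:gen}
The elements $e_d$ for $d\in D$ generate $A$.
\end{proposition}
\begin{proof}
Let $A'$ be the subalgebra that they generate.

\medskip\noindent\emph{Claim 1: $s\in A'$.}
With $d_1,d_2$ as in Lemma~\ref{lem:group}(iii), the element $y\coloneqq p_{d_1}-p_{d_2}$ lies in $A'$. Write $y_i$ for its $i$-th power in the associative algebra $R$. Then $y_i=(v^i,(-1)^iv^i)$, where $v=\half(d_2-d_1)\in\End(T)$. Hence $\chi(y_1)=\chi(y_3)=0$, while
\[ \chi(y_2)=2f\bigl(\tfrac14(2-d_1d_2-d_2d_1)\bigr)=-f(d_1d_2)\neq0. \]
Since $\sgn(y)=0$, we have $(y_i,y_j)=0$ for all $i,j\geq1$. So in $A$ we have $y_iy_j=y_{i+j}+\chi(y_i)\chi(y_j)s$. Repeated multiplication by $y_1$ gives $y_2,y_3,y_4\in A'$, and $y_2y_2-y_4=\chi(y_2)^2s$.

\medskip\noindent\emph{Claim 2: $u,n_q\in A'$.}
We first check that $w\cdot w=0$. Its $B$-component vanishes because $R^*$ is a totally isotropic ideal of $B$. Its $Z$-component vanishes because elements of $\mO$ have zero diagonal blocks. Its $C$-component vanishes because $w$ has only one non-zero coordinate. We also have $(w,w)=0$ and $\sigma_{q-1}w=\sigma_qw=0$. So in $A$,
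\[ ss=n_q+\half u,\qquad s(ss)=2n_q+\half u+\tfrac14s. \]
This proves the claim. It follows that $A'=ku\oplus M'$, where $M'$ is a subalgebra of $(M,\cdot)$ containing $s$, $n_q$ and all $p_d$.

\medskip\noindent\emph{Claim 3: $w\in M'$ and $Z\subseteq M'$.}
We have $n_i\cdot n_i=n_{i-1}+4n_i+n_{i+1}$, where $n_0=n_{q+1}=0$. By downward induction, $M'$ contains $Z'\coloneqq\langle n_1,\dots,n_q\rangle$. Since $Z=Z'\oplus kz_0$, we have $\sigma(Z')=\mO$. By Lemma~\ref{lem:ops}, $M'\cap C$ is therefore stable under $\End_G(C)$. For $n\in Z'$, we have $n\cdot z_q\in Z'$, so $\sigma(n)w=n\cdot s-n\cdot z_q\in M'$. In particular, $(\varepsilon_{12}+\varepsilon_{21})w\in M'$, and hence $w\in M'$. Then also $z_q=s-w\in M'$, and $Z=Z'\oplus kz_q$.

\medskip\noindent\emph{Claim 4: $M'=M$.}
By Claim~3 and Lemma~\ref{lem:ops}, we have $M'=(M'\cap B)\oplus Z\oplus X^3$ for a subspace $X\subseteq E$ that is stable under $\End_G(E)$. By~\eqref{eq:star}, $X$ is closed. It contains $\sgn$, and hence its image $1_R$ under the equivariant map $R^*\to R\colon\varphi\mapsto\varphi(1_R)1_R$. As $p_d\in M'$, the subspace $X$ is stable under $\rho(p_d)$, so it contains $\rho(p_d)1_R=p_d$. By Proposition~\ref{prop:E}(i), we get $C\subseteq M'$. Finally, since $(c\cdot c',b)=(\rho(b)c,c')$ and $\rho$ is injective, the $B$-components of the products $c\cdot c'$ span $B$.
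\end{proof}

We now have all the ingredients for our first main result.

\begin{theorem}\label{thm:main}
The algebra $A$ from Definition~\ref{def:A} is a simple Frobenius algebra with $\Aut(A\otimes K)=G(K)$ for every field extension $K/k$. It is generated by the elements $e_d$, which are primitive axes for $\mF(1,a,1-a\mid\half)$ with $\tau_{e_d}=d$. In particular, its Miyamoto group is $\Gamma$.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:adapted} with Propositions~\ref{prop:sharp}, \ref{prop:aut} and~\ref{prop:gen}.
\end{proof}

\begin{corollary}
Suppose that $|k|>3$.
\begin{enumerate}
\item Let $\Gamma$ be a non-abelian finite simple group, or the adjoint Chevalley group over $k$ of any irreducible type. Then $\Gamma$ is the Miyamoto group of a simple primitive axial Frobenius algebra $A$ over $k$ with law $\mF(1,a,1-a\mid\half)$, generated by a single $\Gamma$-orbit of axes. Their Miyamoto involutions can be taken to be any prescribed class of involutions. If $\Gamma$ is finite or $k$ is algebraically closed, then $\Aut(A)=\Gamma$.
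\item A non-trivial connected linear algebraic group $G$ over $k$ is the Zariski closure of the Miyamoto group of an axial algebra if and only if its center is trivial and the involutions in $G(k)$ generate a dense subgroup.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), the group $\Gamma$ is simple (see~\cite[Theorem~11.1.2]{Car72} for Chevalley groups). It contains involutions, by the Feit--Thompson theorem or by considering a root subgroup $\mathrm{SL}_2(k)$ or $\mathrm{PSL}_2(k)$, and it is generated by any class of them. If $\Gamma$ is finite, take $G=\Gamma$. Otherwise $k$ is infinite, and $\Gamma$ is dense in the split adjoint group $G$ of its type, with $\Gamma=G(k)$ if $k$ is algebraically closed. Part (ii) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:center}.
\end{proof}

\section{Adjoining a unit}\label{sec:unit}

In a unital algebra, an idempotent $e\neq\one$ has the eigenvalue $0$ on $\one-e$. We show that this is the only price to pay. The way in which we adjoin the unit is that of~\cite[\S9]{DMVC21} and~\cite[Appendix~A]{CG21}.

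\begin{theorem}\label{thm:unit}
Suppose that $|k|>5$ and let $a'\in k\setminus\{0,\half,1\}$. Then there is a unital algebra that has all the properties in Theorem~\ref{thm:main}, with the fusion law $\mF(1,0,a',1-a'\mid\half)$.
\end{theorem}
\begin{proof}
Choose $\xi\in k\setminus\{0,\pm1,\pm(1-2a')\}$ and define $a$ by $1-2a'=\xi(1-2a)$. Then $a\notin\{0,\half,1\}$; let $A$ be the corresponding algebra. Put
\[ \lambda\coloneqq\frac{1-\xi}{2},\qquad\theta\coloneqq\frac{\lambda(1-\lambda)}{4\xi^2a(1-a)}\neq0,\qquad\text{so that}\quad4\theta+1=\frac{a'(1-a')}{\xi^2a(1-a)}\neq0. \]
Let $\hat A\coloneqq k\one\perp A$ be the Frobenius algebra with unit $\one$, with $(\one,\one)=\theta^{-1}$, and with $x\odot y\coloneqq xy+\theta(x,y)\one$ for $x,y\in A$. Since $(e_d,e_d)=4a(1-a)$, the element $\hat e_d\coloneqq\lambda\one+\xi e_d$ is an idempotent. It has the eigenvalues $1$ and $0$ on $\langle\one,e_d\rangle$, and it acts as $\lambda+\xi\mu$ on $A_\mu(e_d)$ for $\mu\neq1$. This turns $a,\half,1-a$ into $a',\half,1-a'$, so Lemma~\ref{lem:law} applies.

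Let $I\neq0$ be an ideal of $\hat A$. The element $u$ acts as $\half$ on $M$. On $\langle\one,u\rangle$ it has the characteristic polynomial $X^2-X-\theta$, of which $\half$ is not a root. So $I$ is the sum of its intersections with these two subspaces. If $I\cap M=0$, then $I$ annihilates $M$, so $I=k(\one-2u)$. This is impossible, since $u\odot(\one-2u)=-2\theta\one-u$ and $4\theta+1\neq0$. Hence $I\cap M\neq0$, and multiplying by $M$ shows that $I$ contains $v\coloneqq\theta\one+\half u$. This element acts on $M$ as $\theta+\frac14\neq0$, and $v$ and $u\odot v$ span $\langle\one,u\rangle$. So $\hat A$ is simple, and it remains so over every extension field.

Let $\hat A'$ be the subalgebra generated by the $\hat e_d$. Then $(\hat A'+k\one)\cap A$ is a subalgebra of $A$ containing all $e_d$, so $\hat A'+k\one=\hat A$. Hence $\hat A'$ is an ideal, and $\hat A'=\hat A$.

Finally, any other Frobenius form on $\hat A$ equals $(hx,y)$ for an operator $h$ that commutes with all multiplications. Over an algebraic closure, the eigenspaces of $h$ are ideals, so $h$ is a scalar. An automorphism of $\hat A\otimes K$ therefore scales the form, and as it fixes $\one$, it is an isometry. So it preserves $\one^\perp=A\otimes K$ and its product, and it lies in $G(K)$.
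\end{proof}

\section{The smallest axial algebra for \texorpdfstring{$E_8$}{E8}}\label{sec:E8}

In this section, $G=E_8(\C)$ and $\fg=\Lie(G)$. The invariant form $\kappa$ on $\fg$ is scaled so that roots have squared length $2$. We use the following standard facts (see for instance the tables in~\cite{Sla81}), and we denote irreducible modules by their dimensions.

The irreducible $G$-modules of dimension less than $27000$ are $\C$, $\fg$ and $Y\coloneqq3875$. With $\mV\coloneqq27000$, we have
\begin{align}
S^2\fg&=\C\oplus Y\oplus\mV,\label{eq:S2g}\\
S^2Y&=\C\oplus Y\oplus\mV\oplus147250\oplus2450240\oplus4881384.\label{eq:S2Y}
\end{align}
There are two classes of involutions in $G$. Their fixed subalgebras have type $D_8$ and $E_7\times A_1$, and they invert tori of dimension $8$ and $4$, respectively.

The algebra of~\cite{DMVC21} is obtained by projecting the Jordan product of $S^2\fg$ onto $\C\oplus Y$. We project onto the remaining summand instead. The second product below is Hamilton's sharp product~\cite{Ham86}. For orthogonal Lie algebras, a combination of the two products gives the algebra of Weyl curvature tensors, studied in~\cite{Fox19}.

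\begin{definition}
Identify $S^2\fg$ with the space of self-adjoint operators on $\fg$ by $x^2\mapsto\kappa(x,\cdot)x$, and equip it with the form $(v,w)=\tr(vw)$. Let $\bullet$ be the Jordan product and let $\#$ be the bilinear product with $x^2\mathbin{\#}y^2=[x,y]^2$. Let $\pi\colon S^2\fg\to\mV$ be the orthogonal projection. For $t\in\C$, let $\mV_t$ be the space $\mV$ with the product
\[ vw\coloneqq\pi(v\bullet w+t\,v\mathbin{\#}w). \]
\end{definition}

Both $(x^2\bullet y^2,z^2)=\kappa(x,y)\kappa(y,z)\kappa(z,x)$ and $(x^2\mathbin{\#}y^2,z^2)=\kappa([x,y],z)^2$ are symmetric in $x,y,z$. So $\mV_t$ is a Frobenius algebra, on which $G$ acts by automorphisms.

Let $\tau$ be an involution of type $D_8$, with eigenspaces $\fk\cong\mathfrak{so}_{16}$ and $\fp$, a half-spin module. Then $S^2\fg=S^2\fk\oplus S^2\fp\oplus\fk\fp$, and as $\fk$-modules,
\begin{gather*}
S^2\fk=1\oplus135\oplus1820\oplus5304,\qquad S^2\fp=1\oplus1820\oplus6435,\\
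\fk\fp=128\oplus1920\oplus13312.
\end{gather*}
Comparing dimensions with~\eqref{eq:S2g} forces
\begin{equation}\label{eq:branch}
Y=135\oplus1820\oplus1920,\qquad\mV=1\oplus1820\oplus5304\oplus6435\oplus128\oplus13312.
\end{equation}
Let $P_\fk$ and $P_\fp$ be the projections of $\fg$ onto $\fk$ and $\fp$, and put
\[ v_\tau\coloneqq31P_\fk-15\id=16P_\fk-15P_\fp. \]
This operator is $\fk$-invariant and has trace zero, so it lies in $\mV$ by~\eqref{eq:branch}.

\begin{proposition}\label{prop:eigen}
In $\mV_t$, multiplication by $v_\tau$ acts on the six summands of $\mV$ by the scalars in the last column of Table~\ref{tbl}.
\end{proposition}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\[\begin{array}{ccccccc}\toprule
\text{Summand}&\text{Highest weight}&\text{Casimir}&\tau&\pi\Delta&\pi\Omega_\fk&\ad_{v_\tau}\\\midrule
1&0&0&+&\frac{16}{31}&-\frac{898}{31}&1-928t\\
1820&(1,1,1,1,0,\dots,0)&48&+&\frac47&-\frac{34}7&\frac17(19-1264t)\\
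5304&(2,2,0,\dots,0)&60&+&1&2&16+32t\\
6435&(1,\dots,1)&64&+&0&2&-15+32t\\
128&(\frac12,\dots,\frac12)&30&-&\frac12&-14&\frac12-464t\\
13312&(\frac32,\frac32,\frac12,\dots,\frac12)&60&-&\frac12&1&\frac12+t\\\bottomrule
\end{array}\]
\caption{The summands of $\mV$ as a module for $\mathfrak{so}_{16}$.}\label{tbl}
\end{table}

\begin{proof}
The operator $\Delta\colon v\mapsto P_\fk\bullet v$ acts as $1$, $0$ and $\half$ on $S^2\fk$, $S^2\fp$ and $\fk\fp$, respectively. For $\fh\in\{\fk,\fp,\fg\}$ with orthonormal basis $(b_i)$, put $\Omega_\fh(xy)\coloneqq\sum_i[b_i,x][b_i,y]$. This is $\#$-multiplication by the projection onto $\fh$.

The Casimir operator of a semisimple Lie algebra acts on the module of highest weight $\lambda$ as $(\lambda,\lambda+2\delta)$, where $2\delta$ is the sum of the positive roots. For $\fh=\fk$ or $\fg$, the operator $\Omega_\fh$ acts on an irreducible summand of a product of two irreducible $\fh$-modules as $\half(c-c'-c'')$, where $c$, $c'$, $c''$ are the Casimir values of the summand and of the two factors. For $\fg$, the Casimir values on $\fg$, $Y$ and $\mV$ are $60$, $96$ and $124$. So $\Omega_\fg$ acts as $-12$ on $Y$ and as $2$ on $\mV$. Consequently, on $\mV$ we have
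\begin{equation}\label{eq:adv}
\ad_{v_\tau}=31(\pi\Delta+t\,\pi\Omega_\fk)-15(1+2t).
\end{equation}
By Schur's lemma, $\pi\Delta$ and $\pi\Omega_\fk$ act as scalars on the six summands. For $\fk$ we have $2\delta=(14,12,\dots,2,0)$. This gives the Casimir values $28$ on $\fk$ and $30$ on $\fp$, as well as those in the table. The last four summands occur only once in $S^2\fg$, so their entries follow directly.

The module $1820$ occurs once in $S^2\fk$ and once in $S^2\fp$, where $\Omega_\fk$ acts as $-4$ and $-6$, respectively. The operator $\Omega_\fp$ maps each of $S^2\fk$ and $S^2\fp$ into the other. So on the two-dimensional multiplicity space, $\Omega_\fg=\Omega_\fk+\Omega_\fp$ has diagonal entries $-4$ and $-6$, and $\pi=\frac1{14}(\Omega_\fg+12)$ has diagonal entries $\frac47$ and $\frac37$. As $\pi$ has rank one on this space, the two scalars are $\tr(\pi\Delta)=\frac47$ and $\tr(\pi\Omega_\fk)=-\frac{34}7$.

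Finally, the components $16P_\fk$ and $-15P_\fp$ of $v_\tau$ have squared lengths in the ratio $16:15$, and $\Omega_\fk$ acts on them as $-28$ and $-30$. This gives the entries $\frac{16}{31}$ and $-\frac{898}{31}$. The last column now follows from~\eqref{eq:adv}.
\end{proof}

\begin{definition}
We call $t\in\C$ \emph{admissible} if, in the last column of Table~\ref{tbl}, the first entry is non-zero and differs from all other entries, and none of the first four entries equals one of the last two. This holds for $t=0$, and it fails for only finitely many $t$. For admissible $t$, we put $e_\tau\coloneqq v_\tau/(1-928t)$.
\end{definition}

\begin{theorem}\label{thm:27000}
Let $t$ be admissible. Then $\mV_t$ is a simple Frobenius algebra, spanned by the elements $e_\tau$ for the involutions $\tau$ of type $D_8$. These are primitive axes for one graded fusion law, and the Miyamoto involution of $e_\tau$ is $\tau$. Both the Miyamoto group and $\Aut(\mV_t)$ are equal to $G$. For $t=0$, the fusion law is $\mF(1,16,-15,\frac{19}7\mid\half)$.
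\end{theorem}
\begin{proof}
The statements about the axes and their fusion law follow from Proposition~\ref{prop:eigen} and Lemma~\ref{lem:law}. The axes form a $G$-orbit, so they span the irreducible module $\mV$. Their involutions generate the simple group $G$.

Let $I\neq0$ be an ideal. The axes $e$ with $(I,e)\neq0$ form a non-empty open, hence dense, subset of the orbit, so they span $\mV$. Each of them lies in $I$, because the orthogonal projection onto $\C e$ is a polynomial in $\ad_e$. Hence $\mV_t$ is simple.

The group $H\coloneqq\Aut(\mV_t)^\circ$ contains $G$, so it is irreducible on $\mV$. It contains no scalar other than $1$, since the product is non-zero. So $H$ is semisimple. If $\Lie(H)$ were not simple, then $\mV$ would be a tensor product of two non-trivial irreducible $\fg$-modules, which is impossible because $248^2>27000$. If $H\neq G$, then $\Lie(H)$ is therefore classical, with a natural module of dimension $n\geq248$. Apart from this module and its dual, its non-trivial irreducible modules have dimension at least $\binom n2-1>27000$; see~\cite[Theorem~5.1]{Lue01}. So $H$ is the special linear, symplectic or special orthogonal group of $\mV$. But each of these contains $-1$. Hence $H=G$, and $\Aut(\mV_t)$ normalizes $G$. All automorphisms of the algebraic group $G$ are inner, and its centralizer in $\GL(\mV)$ consists of scalars. Thus $\Aut(\mV_t)=G$.
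\end{proof}

For the lower bound, we need one computation from~\cite[Proposition~9.4]{DMVC21}. Let $\tau$ now be an involution of type $E_7\times A_1$. Under its fixed subalgebra, $Y$ is a sum of irreducible modules
\[ Y=\C y_0\oplus Y_{1539}\oplus Y_{399}\oplus Y_{112}\oplus Y_{1824}, \]
and $\tau$ acts as $1$ on the first three summands and as $-1$ on the last two. The computation says that, for a non-zero invariant commutative product $\diamond$ on $Y$ and a suitable scaling of $y_0$,
\begin{equation}\label{eq:coincidence}
y_0\diamond y=\tfrac9{196}y\qquad\text{for all $y\in Y_{399}\oplus Y_{112}$}.
\end{equation}
We show that this coincidence persists in every algebra of smaller dimension than $\mV$.

\begin{theorem}\label{thm:lower}
Let $G$ act rationally and faithfully by automorphisms on a complex commutative algebra $A$. Let $e\in A$ be an axis for a graded fusion law, with $1\neq\tau_e\in G$.
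\begin{enumerate}
\item We have $\dim A\geq27000$.
\item If $e$ is primitive, then $\ad_e$ has at least four eigenvalues.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\tau\coloneqq\tau_e$, with eigenspaces $\fk$ and $\fp\neq0$ on $\fg$. By Lemma~\ref{lem:tangent}, we have $\fk e=0$, the space $\fp$ embeds into $A_{1/2}(e)$, and $\tau$ acts as $-1$ on $A_{1/2}(e)$.
\begin{enumerate}
\item Suppose that $\dim A<27000$. Then $A$ is a sum of copies of $\C$, $\fg$ and $Y$. The vector $e$ is invariant under $\fk$ but not under $\fg$. The module $\fg$ has no non-zero $\fk$-invariants, and by~\eqref{eq:branch} neither has $Y$ if $\tau$ has type $D_8$. So $\tau$ has type $E_7\times A_1$, and $e=e_0+\iota(y_0)$ for some $G$-invariant $e_0\in A$ and some equivariant embedding $\iota\colon Y\to A$.

By~\eqref{eq:S2Y}, there are equivariant maps $\iota_1,\iota_2\colon Y\to A$ and an invariant vector $e_1\in A$ such that
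\[ \iota(y)\iota(y')=\iota_1(y\diamond y')+(y,y')e_1,\qquad e_0\,\iota(y)=\iota_2(y) \]
for all $y,y'\in Y$. Put $\jmath\coloneqq\frac9{196}\iota_1+\iota_2$. By~\eqref{eq:coincidence}, we have $e\,\iota(y)=\jmath(y)$ for $y\in Y_{399}\oplus Y_{112}$. The $\fk$-module $\fp e=\iota(\fp y_0)$ has dimension $112$, so it equals $\iota(Y_{112})$, and it lies in $A_{1/2}(e)$. Hence the equivariant map $\jmath-\half\iota$ vanishes on $Y_{112}$, and therefore on the irreducible module $Y$. It follows that $\iota(Y_{399})\subseteq A_{1/2}(e)$. This is a contradiction, because $\tau$ acts as $1$ on $Y_{399}$.

\item Choose a maximal torus containing $\tau$. Every root is a weight of each non-trivial irreducible $G$-module, and at least $112$ roots take the value $1$ on $\tau$. So the fixed space of $\tau$ is larger than $\C e$, and $\ad_e$ has an even eigenvalue $\alpha\neq1$. Suppose that $1$, $\alpha$ and $\half$ are the only eigenvalues. Then
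\[ ev\equiv\tfrac{2\alpha+1}4\,v+\tfrac{2\alpha-1}4\,\tau v\pmod{\C e}\qquad\text{for all $v\in A$}, \]
and $2\alpha-1\neq0$. Let $S\leq G$ be a four-dimensional torus inverted by $\tau$, and let $g\in S$ generate a dense subgroup of $S$. The axis $ge$ has the Miyamoto involution $g\tau g^{-1}=g^2\tau$. Computing the product of $e$ and $ge$ by means of each of the two axes, we find that $g^{-1}e-g^2e\in\langle e,ge\rangle$. Thus $\langle e,ge,g^2e\rangle$ is stable under $g$, and hence under $S$. So it contains $\Lie(S)e$. But this space has dimension four, because $\Lie(S)\subseteq\fp$.\qedhere
\end{enumerate}
\end{proof}

\appendix

\section{The existence of a class function}\label{app}

Here we prove Lemma~\ref{lem:group}(iii). We use a theorem of Vust~\cite[\S1]{Vus74}; see~\cite[\S2]{Ric82} for positive characteristic. It states that, over an algebraically closed field of characteristic different from $2$, an automorphism of order two of a connected reductive group inverts some non-trivial torus.

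\begin{proposition}\label{prop:class}
Let $G$ and $D$ be as in Theorem~A. Then there are a conjugation-invariant regular function $f$ on $G$ and $d_1,d_2\in D$ with $f(1)=0\neq f(d_1d_2)$.
\end{proposition}
\begin{proof}
Taking invariants commutes with field extensions, so we may assume that $k$ is algebraically closed. Suppose that every invariant function takes the same value at $1$ and at all products $dd'$ with $d,d'\in D$. Applying this to the indicator function of $G^\circ$ and to the coefficients of the characteristic polynomial, we see that each $dd'$ is a unipotent element of $G^\circ$. By density, $gdg^{-1}d$ is unipotent for all $g\in G$ and $d\in D$.

Let $W$ be the unipotent radical of $G^\circ$ and let $H\coloneqq G/W$. If $d\in D$ inverts a torus $S\leq H^\circ$, then $g^2=gdg^{-1}d$ is unipotent for all $g\in S$, so $S=1$. By Vust's theorem, every $d\in D$ centralizes $H^\circ$. So $H^\circ$ is central in $H$. All elements of $D$ have the same image in $H/H^\circ$, so this quotient is cyclic, and $H$ is abelian. The image of $dd'$ in $H$ is then a unipotent element whose square is $1$, so it is trivial.

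The products $dd'$ thus lie in $W$, and they generate a subgroup of index at most two in $\Gamma$. Hence they generate a dense subgroup of $W$, and $W=G^\circ$. Since $G$ is not abelian, we have $|D|\geq2$ and $W\neq1$. So the affine algebraic group $W/[W,W]$ is non-trivial, and some product $d_1d_2$ has a non-trivial image in it. The group $G$ acts on $W/[W,W]$ through the finite group $G/W$, whose invariant functions separate its orbits. So there is an invariant function on $W/[W,W]$ that vanishes at $1$ but not at the image of $d_1d_2$. Pulling it back to $W$ and extending it by zero to $G$ contradicts our assumption.
\end{proof}

\end{document}
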